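\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\grad}{\operatorname{grad}}
\begin{document}
\title[Curvature homogeneous graphs]{Complete curvature homogeneous manifolds as graphs of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilkey and Nik\v cevi\'c constructed three families of complete pseudo-Riemannian manifolds which have the curvature of an irreducible symmetric space without being locally homogeneous. We give one short proof for all three. After a shear, each manifold is a graph of codimension two in a flat space, and the Gauss equation gives its curvature as a single Kulkarni--Nomizu product. Irreducibility is then a rank count. We also correct the formula for $\nabla R$, and the choice of symmetric space, in signature $(2s,s)$ for $s\ge3$.
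\end{abstract}
\maketitle

\section{Introduction}
Let $\MM=(M,g)$ be a pseudo-Riemannian manifold with curvature tensor
$$R(\xi,\eta,\zeta,\omega)=g([\nabla_\xi,\nabla_\eta]\zeta-\nabla_{[\xi,\eta]}\zeta,\omega).$$
If the structures $(T_PM,g,R,\dots,\nabla^kR)$ for $P\in M$ are all isomorphic, then $\MM$ is {\it $k$-curvature homogeneous}, and any copy of this structure is a {\it $k$-model}. Local homogeneity implies this condition for every $k$. A $0$-model $(W,g,A)$ is {\it irreducible} if there is no orthogonal splitting $W=W_1\oplus W_2$ with $W_i\ne0$ and $A=A_1\oplus A_2$. As in \cite{GN04}, the word is used for symmetric spaces in the same sense of being indecomposable.

Tricerri and Vanhecke \cite{TV} proved that a Riemannian manifold with the $0$-model of an irreducible symmetric space is locally symmetric; for the Lorentzian case see \cite{CLPT}. Gilkey and Nik\v cevi\'c \cite{GN04} gave three families of complete counterexamples in higher signature; see \cite{G07,GN05} for later developments. Their main result is \cite[Theorems 1.3--1.5]{GN04}. We reprove it as Theorems \ref{T1}--\ref{T3}, keeping the numbering of the assertions. One part of it is false as printed and is repaired here; see Remark \ref{R}.

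Tensors are specified by their non-zero components, up to the standard symmetries. Products of $1$-forms are symmetric, so $2\alpha\beta=\alpha\otimes\beta+\beta\otimes\alpha$. For tuples, $a\cdot b=\sum a_ib_i$ and $|a|^2=a\cdot a$. The tensor of $k$-th partial derivatives of a function $h$ is $D^kh$. The Kulkarni--Nomizu product of two symmetric forms is
$$(E\odot S)(\xi_1,\xi_2,\xi_3,\xi_4):=E_{14}S_{23}+S_{14}E_{23}-E_{13}S_{24}-S_{13}E_{24},$$
where $E_{ij}=E(\xi_i,\xi_j)$ and $S_{ij}=S(\xi_i,\xi_j)$.

\subsection{Signature $(p,p)$}
For $f\in C^\infty(\RR^p)$, let $\MM_{1,p,f}$ be $\RR^{2p}$ with coordinates $(x,y)$ and metric
$$g=2\,dx\cdot dy+df(x)^2 .$$
The model $\UU_{1,p}$ has basis $\{X_i,Y_i\}$, with
$$g(X_i,Y_i)=1,\qquad A(X_i,X_j,X_k,X_l)=\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl}.$$
When $H:=D^2f$ is positive definite, let $\alpha_1$ be the squared norm, with respect to $H$, of the restriction of $\nabla R$ to $\Span\{\partial_{x_i}\}$.

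\begin{theorem}\label{T1} Suppose that $p\ge2$ and $H>0$.
\begin{enumerate}
\item $\MM_{1,p,f}$ is geodesically complete.
\item Each exponential map $\exp_P$ is a diffeomorphism.
\item The non-zero components of $R$ and $\nabla R$ lie in the $x$ directions. They are $R_{ijkl}=H_{il}H_{jk}-H_{ik}H_{jl}$ and $R_{ijkl;n}=\partial_{x_n}R_{ijkl}$.
\item $\UU_{1,p}$ is irreducible and is a $0$-model for $\MM_{1,p,f}$.
\item The choice $f=|x|^2$ gives an irreducible symmetric space.
\item For $p\ge3$, $1$-curvature homogeneity forces $\alpha_1$ to be constant.
\end{enumerate}
\end{theorem}

\subsection{Signature $(2s,s)$}
For $F\in C^\infty(\RR^s)$, let $\MM_{2,s,F}$ be $\RR^{3s}$ with coordinates $(u,t,v)$ and metric
$$g=2\,du\cdot dv-|dt|^2-2\{F(u)+u\cdot t\}|du|^2 .$$
The model $\UU_{2,s}$ has basis $\{U_i,T_i,V_i\}$, with
$$g(U_i,V_i)=1,\quad g(T_i,T_i)=-1,\quad A(U_i,U_j,U_k,T_l)=\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl}.$$
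We write $R_{ijkl}$ and $R_{ijkl;n}$ for components in the $u$ directions, and we put $\alpha_2:=\sum R_{ijkl;n}^2$.

\begin{theorem}\label{T2} Suppose that $s\ge2$.
\begin{enumerate}
\item $\MM_{2,s,F}$ is geodesically complete.
\item Each exponential map $\exp_P$ is a diffeomorphism.
\item With $K:=F+\frac18|u|^4$, we have
\begin{align*}
R&=|du|^2\odot\{D^2F+2\,du\cdot dt+\tfrac12|u|^2|du|^2\},\\
\nabla_\xi R&=|du|^2\odot D^3K(\xi,\cdot,\cdot).
\end{align*}
If $F=\sum f_i(u_i)$, the non-zero components are, for distinct $i,j,k$:
\begin{enumerate}
\item $R_{ijji}=f_i''+f_j''+|u|^2$;
\item $R(\partial_{u_i},\partial_{u_j},\partial_{u_j},\partial_{t_i})=1$;
\item $R_{ijji;i}=f_i'''+4u_i$;
\item $R_{ijji;k}=2u_k$ and $R_{ijjk;i}=u_k$.
\end{enumerate}
\item $\UU_{2,s}$ is irreducible and is a $0$-model for $\MM_{2,s,F}$.
\item The choice $F=-\frac18|u|^4$ gives an irreducible symmetric space. When $s=2$, so does $F=-\frac16(u_1^4+u_2^4)$.
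\item $1$-curvature homogeneity forces $\alpha_2$ to be constant.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R}
In \cite[Theorem 1.4]{GN04}, $F$ has the form $\sum f_i(u_i)$, the components (3d) are missing, and $F=-\frac16\sum u_i^4$ is said to give a symmetric space. This is correct only for $s=2$. The omission can be seen from the Christoffel symbols listed there. For distinct $i,j,k$, the vectors $\nabla_{\partial_{u_k}}\partial_{u_i}$ and $\nabla_{\partial_{u_k}}\partial_{u_j}$ lie in $\Span\{\partial_{v_l}\}$, which $R$ annihilates. Hence $R_{ijji;k}=\partial_{u_k}R_{ijji}=2u_k$.

So for $s\ge3$ no function $\sum f_i(u_i)$ gives a symmetric space. Allowing arbitrary $F$ restores the intended conclusion, that every member of the family is modeled on an irreducible symmetric space. Also, the hypothesis $s\ge3$ imposed on (6) in \cite{GN04}, and called sharp there, is not needed.
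\end{remark}

\subsection{Signature $(r+1,r+1)$}
For $\psi\in C^\infty(\RR)$, let $\MM_{3,r,\psi}$ be $\RR^{2r+2}$ with coordinates $(x,u,v,y)$, where $u,v\in\RR^r$, and metric
$$g=2\,dx\,dy+2\,du\cdot dv-2\{u_1v_2+\dots+u_{r-1}v_r+\psi(u_r)\}dx^2.$$
The model $\UU_{3,r}$ has basis $\{X,U_i,V_i,Y\}$, with $g(X,Y)=g(U_i,V_i)=1$ and
$$A(X,U_r,U_r,X)=1,\qquad A(X,U_i,V_{i+1},X)=1\quad(i<r).$$
Adjoining the tensor $A^1(X,U_r,U_r,X;U_r)=1$ gives $\UU^1_{3,r}$.

\begin{theorem}\label{T3} Suppose that $r\ge2$ and $\psi''>0$.
\begin{enumerate}
\item $\MM_{3,r,\psi}$ is geodesically complete.
\item Each exponential map $\exp_P$ is a diffeomorphism.
\item The non-zero components of $R$ and $\nabla R$ are:
\begin{enumerate}
\item $R(\partial_x,\partial_{u_r},\partial_{u_r},\partial_x)=\psi''$;
\item $R(\partial_x,\partial_{u_i},\partial_{v_{i+1}},\partial_x)=1$ for $i<r$;
\item $\nabla R(\partial_x,\partial_{u_r},\partial_{u_r},\partial_x;\partial_{u_r})=\psi'''$.
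\end{enumerate}
\item $\UU_{3,r}$ is irreducible and is a $0$-model for $\MM_{3,r,\psi}$.
\item The choice $\psi=u_r^2$ gives an irreducible symmetric space.
\item If $\psi'''>0$, then {\rm(a)} $\UU^1_{3,r}$ is a $1$-model, and {\rm(b)} $2$-curvature homogeneity fails.
\end{enumerate}
\end{theorem}

Each family has members which are not locally homogeneous. For $f=|x|^2+x_1^4$ and for $F=0$, Assertion (3) shows that $\nabla R$ vanishes at the origin but not everywhere. In the third family one may take $\psi=e^{u_r}$.

\subsection{Osserman and Ivanov--Petrova manifolds}
The {\it Jacobi operator} is $J(\xi)\eta=R(\eta,\xi)\xi$. A manifold is spacelike {\it Jordan Osserman} if $J(\xi)$ has the same Jordan form for all unit spacelike $\xi$. It is spacelike {\it Jordan Ivanov--Petrova} if $R(\xi,\eta)$ has the same Jordan form for all orthonormal spacelike pairs. The timelike notions are analogous. Our formulas also yield \cite[Theorems 1.6 and 1.7]{GN04}, which are largely quoted there from earlier work such as \cite{GIZ,GN03}.

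\begin{theorem}\label{T4} Keep the hypotheses of Theorems \ref{T1}--\ref{T3}.
\begin{enumerate}
\item $\MM_{1,p,f}$ is Jordan Osserman, and Jordan Ivanov--Petrova of rank $2$, in both the spacelike and the timelike sense.
\item $\MM_{2,s,F}$ is Jordan Osserman, and Jordan Ivanov--Petrova of rank $4$, in the spacelike sense. It has neither property in the timelike sense.
\item On $\MM_{3,r,\psi}$, $J(\xi)^{2r}$ vanishes identically and $J(\xi)^{2r-1}$ does not.
\end{enumerate}
\end{theorem}

\subsection{Method and earlier work}
The proof in \cite{GN04} treats the families one at a time. Here Lemma \ref{L2} replaces the three computations of Christoffel symbols, and Lemma \ref{L4} replaces the three irreducibility arguments. The identity (\ref{e5b}) replaces the study of the structure group of $\UU_{2,s}$.

Several ideas are borrowed. The first family was already known to consist of hypersurfaces in flat space \cite{DG,GIZ}. Flat embeddings of codimension two are familiar for Lorentzian plane-fronted waves \cite{BFP,C68}. Recursive integration of the geodesic equation comes from \cite{GN04,GN05}, and Lemma \ref{L4} is a variant of the argument used in \cite{GN04} for $\UU_{3,r}$. The device of measuring $\nabla R$ with an invariant Euclidean metric on a quotient is from \cite{DG,GN03}, and the diagonalization in Lemma \ref{L5} is that of \cite[Lemma 3.1]{DG}. The two points compared in the proof of Theorem \ref{T3} (6b) are those of \cite{GN04}. Section \ref{S6} is E.~Cartan's argument. No result of these papers is assumed.

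Assertions (1)--(3) of Theorems \ref{T1}--\ref{T3} are proved in Section \ref{S2}. Sections \ref{S3} and \ref{S4} give Assertion (4), Section \ref{S5} finishes Assertion (6), and Section \ref{S6} gives Assertion (5). Section \ref{S7}, on which nothing else depends, proves Theorem \ref{T4}.

\section{Complete manifolds}\label{S2}
Take coordinates $(x,z,w)$ on $\RR^n\times\RR^l\times\RR^n$, a non-degenerate inner product $\langle\cdot,\cdot\rangle$ on $\RR^l$, and smooth functions $\rho(x)$ and $\phi(x,z)$. Consider
\begin{equation}\label{e2a}
g=2\,dx\cdot dw+\langle dz,dz\rangle+2\,d\phi\,d\rho .
\end{equation}
The identity
$$2\,dx\cdot dy-2\phi|dx|^2=2\,dx\cdot d(y-\phi x)+2\,d\phi\,d(\tfrac12|x|^2)$$
shows that all three families have this form, with the following data:
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
&x&z&w&\langle dz,dz\rangle&\rho&\phi\\ \hline
\MM_{1,p,f}&x&\text{none}&y&0&f&\frac12f\\
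\MM_{2,s,F}&u&t&v-\phi u&-|dt|^2&\frac12|u|^2&F+u\cdot t\\
\MM_{3,r,\psi}&x&(u,v)&y-\phi x&2\,du\cdot dv&\frac12x^2&\sum_{i<r}u_iv_{i+1}+\psi(u_r)
\end{array}$$
The shear does not change $x$ or $z$. Thus tensors built from $dx$ and $dz$ have the same components in the old and the new coordinates.

Put $E:=D^2\rho$. For a function $h(x,z)$, let $h^\sharp$ be its gradient in the variables $z$ with respect to $\langle\cdot,\cdot\rangle$.

\begin{lemma}\label{L2}
The form {\rm(\ref{e2a})} is non-degenerate, and
\begin{gather}
\nabla dx_i=0,\qquad\nabla dz_\mu=-(\phi^\sharp)_\mu E,\label{e2b}\\
R=E\odot S\quad\text{for}\quad S:=D^2\phi-\tfrac12\langle\phi^\sharp,\phi^\sharp\rangle E.\label{e2c}
\end{gather}
\end{lemma}

\begin{proof}
Let $\theta_i:=dw_i+(\partial_{x_i}\rho)\,d\phi$. Then $(dx,dz,\theta)$ is a coframe and
\begin{equation}\label{e2d}
g=2\,dx\cdot\theta+\langle dz,dz\rangle .
\end{equation}
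Hence $g$ is non-degenerate, and $g(\grad h_1,\grad h_2)=\langle h_1^\sharp,h_2^\sharp\rangle$ for functions of $(x,z)$. Note that $\rho^\sharp=0$.

The graph $\sigma_1=\phi$, $\sigma_2=\rho$ realizes $g$ inside the flat metric
$$2\,dx\cdot dw+\langle dz,dz\rangle+2\,d\sigma_1d\sigma_2.$$
The second derivative of this embedding is $D^2\phi\,\partial_{\sigma_1}+E\,\partial_{\sigma_2}$. The tangential parts of $\partial_{\sigma_1}$ and $\partial_{\sigma_2}$ are $\grad\rho$ and $\grad\phi$, respectively. Their normal parts $\nu_1,\nu_2$ therefore have inner products
$$(\nu_1,\nu_1)=0,\qquad(\nu_1,\nu_2)=1,\qquad(\nu_2,\nu_2)=-\langle\phi^\sharp,\phi^\sharp\rangle.$$
For coordinate fields $\xi,\eta$, taking tangential and normal parts gives
\begin{equation}\label{e2e}
\nabla_\xi\eta=D^2\phi(\xi,\eta)\grad\rho+E(\xi,\eta)\grad\phi,\qquad \mathrm{II}=D^2\phi\,\nu_1+E\,\nu_2 .
\end{equation}
Applying $dx_i$ and $dz_\mu$ to the first formula gives (\ref{e2b}). The Gauss equation $R_{1234}=(\mathrm{II}_{14},\mathrm{II}_{23})-(\mathrm{II}_{13},\mathrm{II}_{24})$ gives (\ref{e2c}).
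\end{proof}

\begin{proof}[Proof of Assertions (1) and (2)]
By (\ref{e2b}) and (\ref{e2e}), the geodesic equations are
$$\ddot x=0,\qquad\ddot z=-E(\dot x,\dot x)\phi^\sharp,\qquad\ddot w=\text{a smooth function of }(x,z,\dot x,\dot z).$$
In the second family $\phi^\sharp=-u$. In the third, with $z$ ordered as $u_1,\dots,u_r,v_r,\dots,v_1$,
$$\phi^\sharp=(0,u_1,\dots,u_{r-1},\psi'(u_r),v_r,\dots,v_2).$$
In every case the acceleration of each coordinate depends only on the earlier coordinates and their velocities. Successive integration thus solves the equations for all time. It also shows that the $k$-th coordinate of $\exp_P\xi$ is $\xi_k$ plus a smooth function of $\xi_1,\dots,\xi_{k-1}$. Such a map has a smooth inverse.
\end{proof}

\begin{proof}[Proof of Assertion (3)]
In the first family, $R=\frac12H\odot H$. This tensor is built from the parallel forms $dx_i$, so $\nabla R$ is found by differentiating its coefficients.

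In the second family, $E=|du|^2$ is parallel and $\phi^\sharp=-u$. Thus (\ref{e2c}) is the stated formula for $R$, and $\nabla dt_i=u_iE$. Differentiating $S=D^2F+2\,du\cdot dt+\frac12|u|^2E$ gives
$$(\nabla_\xi S)(\eta,\zeta)=D^3F(\xi,\eta,\zeta)+\beta(\eta)E(\xi,\zeta)+\beta(\zeta)E(\xi,\eta)+\beta(\xi)E(\eta,\zeta),$$
where $\beta=u\cdot du$. The right side is $D^3K(\xi,\eta,\zeta)$, as required. For a symmetric form $L$ in the $du_i$, the only components of $E\odot L$ are $L_{ii}+L_{jj}$ in position $ijji$ and $L_{ik}$ in position $ijjk$. If $F=\sum f_i(u_i)$, the only third derivatives of $K$ are $K_{iii}=f_i'''+3u_i$ and $K_{ijj}=u_i$. This gives (a)--(d).

In the third family, $E=dx^2$, and $dx^2\odot(dx\,\alpha)=0$ for every $1$-form $\alpha$. So (\ref{e2b}) shows that all the tensors $dx^2\odot dz_\mu dz_\nu$ are parallel. With $B:=dx^2\odot du_r^2$, we obtain
\begin{equation}\label{e2f}
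R=\psi''B+2\textstyle\sum_{i<r}dx^2\odot du_i\,dv_{i+1},\qquad\nabla R=\psi'''B\otimes du_r .
\end{equation}
These are the stated components.
\end{proof}

\section{Model spaces}\label{S3}
In terms of a dual basis $(a,c,b)$, each of the three models has the form
$$g=2\,a\cdot b+\langle c,c\rangle,\qquad A=|a|^2\odot S_0,$$
with the following data:
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|lll}
&\text{basis}&\text{dual basis}&S_0\\ \hline
\UU_{1,p}&X_i,Y_i&a_i,b_i&\frac12|a|^2\\
\UU_{2,s}&U_i,T_i,V_i&a_i,c_i,b_i&2\,a\cdot c\\
\UU_{3,r}&X,U_i,V_i,Y&a,c_i,c_i',b&c_r^2+2\sum_{i<r}c_ic_{i+1}'
\end{array}$$
In the last row the tuple $c$ includes the $c_i'$, and $A^1=(a^2\odot c_r^2)\otimes c_r$.

We now find such covectors at a given point $P$. Only $a$ and $c$ have to be exhibited. Indeed, suppose that $a$ is a basis of $\Span\{dx_i\}$, and that $\langle c,c\rangle\equiv\langle dz,dz\rangle$ modulo multiples of the $dx_i$. By (\ref{e2d}), we have $g=2\,a\cdot b+\langle c,c\rangle$ for some $b$. The $2n+l$ covectors $(a,c,b)$ have no common kernel, since $g$ is non-degenerate, and so they form a basis. It remains to arrange that $R=|a|^2\odot S_0$.

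\begin{itemize}
\item For $\MM_{1,p,f}$, choose $a$ with $|a|^2=H$.
\item For $\MM_{2,s,F}$, take $a=du$ and $c=dt+\frac12(D^2F+\frac12|u|^2\operatorname{id})\,du$. Then $S=2\,a\cdot c$.
\item For $\MM_{3,r,\psi}$, take $a=\lambda\,dx$, $c_i=\mu_i\,du_i$ and $c_i'=\mu_i^{-1}dv_i$. By (\ref{e2f}), we need $\lambda^2\mu_r^2=\psi''$ and $\lambda^2\mu_i=\mu_{i+1}$. These equations can be solved for any given $\mu_r\ne0$. If $\psi'''>0$, the choice $\mu_r=\psi'''/\psi''$ also gives $\nabla R=(a^2\odot c_r^2)\otimes c_r$.
\end{itemize}
This proves the statements about $0$-models, and Theorem \ref{T3} (6a). In the first two families $E=|a|^2$ in these coframes. From now on we also write $E=|a|^2$ on the models.

\section{Irreducibility}\label{S4}
Let $\ker A:=\{\eta:A(\eta,\cdot,\cdot,\cdot)=0\}$.

\begin{lemma}\label{L4}
A model $(W,g,A)$ is irreducible if $\ker A$ is totally isotropic and the rank of $J(\xi)$ is constant outside a proper subspace $Z\subset W$.
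\end{lemma}

\begin{proof}
Let $W=W_1\oplus W_2$ split the model. One summand, say $W_1$, contains a vector $\xi\notin Z$. Given $\eta\in W_2$, choose $\varepsilon\ne0$ with $\xi+\varepsilon\eta\notin Z$. The operator $J(\xi+\varepsilon\eta)$ is the direct sum of $J(\xi)$ on $W_1$ and $\varepsilon^2J(\eta)$ on $W_2$. Comparing ranks gives $J(\eta)=0$. A curvature tensor is determined by its Jacobi operators, so $A_2=0$ and $W_2\subset\ker A$. Thus $W_2$ is both non-degenerate and totally isotropic, and $W_2=0$.
\end{proof}

\begin{proof}[Proof of Assertion (4)]
We apply the lemma with $Z:=\ker a$. Let $\xi\notin Z$, scaled so that $E(\xi,\xi)=1$. We have $J(\xi)\xi=0$. On the complementary hyperplane $\Pi:=\ker E(\xi,\cdot)$, the definition of $\odot$ gives
\begin{equation}\label{e4a}
A(\cdot,\xi,\xi,\cdot)=S_0+S_0(\xi,\xi)E .
\end{equation}
In the three models, this form on $\Pi$ is, respectively,
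$$|a|^2,\qquad 2\,a\cdot\{c+\tfrac12S_0(\xi,\xi)a\},\qquad S_0 .$$
The only constraint on $\Pi$ is that $a$ be orthogonal to $a(\xi)$. So $J(\xi)$ has rank $p-1$, $2s-2$ and $2r-1$, respectively, whatever $\xi\notin Z$ may be.

Next, for $i\ne j$, we have
$$\begin{array}{lll}
\UU_{1,p}:&A(\eta,X_j,X_j,X_i)=a_i(\eta),\\
\UU_{2,s}:&A(\eta,U_j,U_j,T_i)=a_i(\eta),&A(\eta,U_j,U_j,U_i)=c_i(\eta),\\
\UU_{3,r}:&A(\eta,U_r,U_r,X)=a(\eta),&A(\eta,X,X,\cdot)=S_0(\eta,\cdot).
\end{array}$$
Hence $\ker A$ lies in $\Span\{Y_i\}$, $\Span\{V_i\}$ and $\Span\{V_1,Y\}$, respectively. These subspaces are totally isotropic.
\end{proof}

\section{Homogeneity}\label{S5}
\subsection{The first two families}
Put $G(\xi,\eta):=E(\xi,\xi)E(\eta,\eta)-E(\xi,\eta)^2$. In $\UU_{1,p}$ we have $g(J(\xi)\eta,\eta)=G(\xi,\eta)$.

In $\UU_{2,s}$, the vector $A(\xi,\eta)\zeta$ is orthogonal to every $V_i$, so it lies in $\Span\{T_i,V_i\}$. Its inner product with $T_i$ is $E(\eta,\zeta)a_i(\xi)-E(\xi,\zeta)a_i(\eta)$. Therefore
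\begin{equation}\label{e5a}
g(A(\xi,\eta)\zeta,A(\xi,\eta)\zeta)=-|E(\eta,\zeta)a(\xi)-E(\xi,\zeta)a(\eta)|^2 .
\end{equation}
Taking $\zeta=\xi$ gives
\begin{equation}\label{e5b}
g(J(\xi)\eta,J(\xi)\eta)=-E(\xi,\xi)G(\xi,\eta).
\end{equation}

\begin{lemma}\label{L5}
In $\MM_{1,p,f}$ with $p\ge3$, and in $\MM_{2,s,F}$ with $s\ge2$, every linear isomorphism $\Theta:T_PM\to T_QM$ preserving $g$ and $R$ also preserves $E$.
\end{lemma}

\begin{proof}
By the formulas above, $\Theta$ preserves $E(\xi,\xi)^kG(\xi,\eta)$, where $k=0$ in the first family and $k=1$ in the second. This function vanishes for all $\eta$ exactly when $\xi\in\ker E$. So $E_P$ and $\Theta^*E_Q$ have the same kernel, and both are positive definite on the quotient. Diagonalize the second with respect to the first. The eigenvalues $\lambda_i>0$ satisfy $\lambda_i^{k+1}\lambda_j=1$ for $i\ne j$. If $k=1$, exchanging $i$ and $j$ gives $\lambda_i=\lambda_j$. If $k=0$, a third index gives the same conclusion. Hence every $\lambda_i$ equals $1$.
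\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} (6) and \ref{T2} (6)]
By Assertion (3), $\nabla R$ descends to the Euclidean space $T_PM/\ker E$. Its squared norm there is $\alpha_1(P)$ or $\alpha_2(P)$. By Lemma \ref{L5}, an isomorphism preserving $g$, $R$ and $\nabla R$ preserves this norm.
\end{proof}

\subsection{The third family}
\begin{proof}[Proof of Theorem \ref{T3} (6b)]
The tensor $B\ne0$ is parallel, and $\nabla du_r=-u_{r-1}dx^2$ by (\ref{e2b}). So (\ref{e2f}) gives
$$\nabla^2R=B\otimes\{\psi''''\,du_r^2-u_{r-1}\psi'''\,dx^2\}.$$
The rank of $\xi\mapsto\nabla^2R(\cdot,\cdot,\cdot,\cdot;\cdot,\xi)$ is the rank of the form in braces. For fixed $u_r$, this rank is larger at $u_{r-1}=1$ than at $u_{r-1}=0$.
\end{proof}

\section{Symmetric spaces}\label{S6}
\begin{proof}[Proof of Assertion (5)]
For each listed function, Assertion (3) gives $\nabla R=0$. In a parallel frame along $\tau\mapsto\exp_P(\tau\xi)$, the Jacobi equation is then $\ddot\eta+J(\xi)\eta=0$, with constant coefficients. Thus $d(\exp_P)_\xi$ is the operator $\sum_k(-J(\xi))^k/(2k+1)!$ followed by parallel transport.

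Since $J(-\xi)=J(\xi)$, the metric $\exp_P^*g$ is invariant under $\xi\mapsto-\xi$. By Assertion (2), the geodesic symmetry at $P$ is therefore a global isometry. The symmetry at the midpoint of the geodesic joining two points exchanges them, so the space is also homogeneous. A local product decomposition would split the $0$-model, which Assertion (4) excludes.
\end{proof}

This completes the proof of Theorems \ref{T1}--\ref{T3}.

\section{Osserman and Ivanov--Petrova manifolds}\label{S7}
\begin{proof}[Proof of Theorem \ref{T4}]
It suffices to work in the models. In the first two, $A$ vanishes if two of its arguments lie in $Z=\ker a$, or if one lies in $Z^\perp$. So each operator $L=J(\xi)$ or $L=A(\xi,\eta)$ maps $W\to Z\to Z^\perp\to0$. Hence $L^3=0$, and the ranks of $L$ and $L^2$ determine the Jordan form. The rank of $L^2$ is that of the form $g(L\cdot,L\cdot)$. In $\UU_{1,p}$ it is zero, because $Z=Z^\perp$.

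For $\xi\notin Z$, the rank of $J(\xi)$ was found in Section \ref{S4}, and in $\UU_{2,s}$ the rank of $J(\xi)^2$ is $s-1$ by (\ref{e5b}). If $a(\xi)$ and $a(\eta)$ are independent, then
$$A(\xi,\eta,\cdot,\cdot)=S_0(\eta,\cdot)\wedge E(\xi,\cdot)+E(\eta,\cdot)\wedge S_0(\xi,\cdot)$$
has rank $2$ in $\UU_{1,p}$. In $\UU_{2,s}$ the four covectors are independent, so the rank is $4$, and $A(\xi,\eta)^2$ has rank $2$ by (\ref{e5a}).

Now $Z$ contains no spacelike vector, and in $\UU_{1,p}$ it contains no timelike vector either. This proves the positive statements of (1) and (2). In $\UU_{2,s}$, the operators vanish for the orthogonal timelike vectors $T_1,T_2$. They do not vanish for the orthogonal timelike vectors $U_1-V_1,U_2-V_2$. This proves the negative statements.

In $\UU_{3,r}$, let $a(\xi)=1$. Then $J(\xi)$ annihilates the non-degenerate plane $\Span\{\xi,Y\}$. Dropping the $Y$-component identifies the orthogonal complement isometrically with $\Span\{U_i,V_i\}$. By (\ref{e4a}), $J(\xi)$ acts there as
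$$U_1\mapsto\dots\mapsto U_r\mapsto V_r\mapsto\dots\mapsto V_1\mapsto0.$$
Thus $J(\xi)^{2r}=0\ne J(\xi)^{2r-1}$. By scaling and continuity, $J(\xi)^{2r}=0$ for all $\xi$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFP} M. Blau, J. Figueroa-O'Farrill, and G. Papadopoulos, {\it Penrose limits, supergravity and brane dynamics}, Classical Quantum Gravity {\bf 19} (2002), 4753--4805.

\bibitem{CLPT} M. Cahen, J. Leroy, M. Parker, F. Tricerri, and L. Vanhecke, {\it Lorentz manifolds modelled on a Lorentz symmetric space}, J. Geom. Phys. {\bf 7} (1990), 571--581.

\bibitem{C68} C. D. Collinson, {\it Embeddings of the plane-fronted waves and other space-times}, J. Math. Phys. {\bf 9} (1968), 403--410.

\bibitem{DG} C. Dunn and P. Gilkey, {\it Curvature homogeneous pseudo-Riemannian manifolds which are not locally homogeneous}, arXiv:math/0306072.

\bibitem{G07} P. Gilkey, {\bf The geometry of curvature homogeneous pseudo-Riemannian manifolds}, ICP Advanced Texts in Mathematics 2, Imperial College Press, 2007.

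\bibitem{GIZ} P. Gilkey, R. Ivanova, and T. Zhang, {\it Szab\'o Osserman IP pseudo-Riemannian manifolds}, Publ. Math. Debrecen {\bf 62} (2003), 387--401.

\bibitem{GN03} P. Gilkey and S. Nik\v cevi\'c, {\it Curvature homogeneous spacelike Jordan Osserman pseudo-Riemannian manifolds}, arXiv:math/0310024.

\bibitem{GN04} P. Gilkey and S. Nik\v cevi\'c, {\it Complete curvature homogeneous pseudo-Riemannian manifolds}, arXiv:math/0402282. References are to the version dated 31 March 2004.

\bibitem{GN05} P. Gilkey and S. Nik\v cevi\'c, {\it Generalized plane wave manifolds}, Kragujevac J. Math. {\bf 28} (2005), 113--138.

\bibitem{TV} F. Tricerri and L. Vanhecke, {\it Vari\'et\'es riemanniennes dont le tenseur de courbure est celui d'un espace sym\'etrique riemannien irr\'eductible}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 302} (1986), 233--235.
\end{thebibliography}
\end{document}
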